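\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}

\begin{document}

\title{Polynomial bounds for configurations of points and lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An $(n_k)$ configuration consists of $n$ points and $n$ lines, with exactly $k$ of the
points on each line and exactly $k$ of the lines through each point. We prove that
connected $(n_k)$ configurations exist in the rational plane for every $n\ge 10k^7$.
The earlier general thresholds known to us grow faster than exponentially in $k$.
The proof repairs the ends of a strip of lattice points and then forms a partial product.
We also show that for configurations of pseudolines the threshold has order exactly $k^3$.
In both proofs two operations with coprime effects on $n$ remove the gaps.
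\end{abstract}

\maketitle

\section{Introduction}

The basic existence problem for configurations asks for which $n$ one can draw $n$ points
and $n$ straight lines so that each point lies on exactly $k$ of the lines and each line
contains exactly $k$ of the points. It is a central theme of Gr\"unbaum's book \cite{G}.
Berman, G\'evay and Pisanski \cite{BGP1} proved that for each $k$ only finitely many $n$
are missing. Let $N_k$ be the least integer such that a connected example exists for all
$n\ge N_k$. Their upper bound for $N_k$ grows roughly like $(k!)^2$, while the
Szemer\'edi--Trotter theorem gives a lower bound of order $k^3$. Here we decide between
these two kinds of growth.

Theorem 1 states that $N_k\le 10k^7$, so the growth is polynomial. To our knowledge it
was not previously known that even one $(n_k)$ configuration of polynomial size exists
for each $k$. We do not determine the exponent, which lies between $3$ and $7$. When
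pseudolines are allowed in place of lines we do determine it: Theorem 2 shows that the
threshold is then at most $11k^3$, which is optimal up to the constant.

Our language of gaps and stamps comes from the theorem of D'Angelo and Lebl \cite[Theorem 3]{DL} that gaps
eventually disappear from the target dimensions of proper maps between balls. They apply
a product construction to one chosen term of a polynomial and leave the other terms
alone. Two versions of this operation change the number of terms by coprime amounts, and
the postage stamp problem then yields all large numbers. We too use a product that acts
only on chosen elements, together with two stamps. Our stamps are worth $2k^2$ and $1$
for lines, and $k$ and $1$ for pseudolines.

Operations on configurations are also the tool in \cite{BGP1}. There $k$ is raised by one
at a time, and every step multiplies the size. The new point of this paper is that a
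single product suffices. A long strip of lattice points is already regular except near its
two ends. We spread the defect of the ends over the middle of the strip so thinly that no
point receives more than one unit of it. One partial product removes a defect of that size.

Section 2 recalls the definitions and the known results. Section 3 treats the partial
product and Section 4 the strip. We prove Theorem 1 in Section 5 and Theorem 2 in Section 6.

\section{Configurations of Points and Lines}

The {\it incidence graph} of a set of points and a set of lines is the bipartite graph
joining each point to the lines that contain it. A {\it geometric $(n_k)$ configuration}
consists of $n$ distinct points and $n$ distinct straight lines in the real plane whose
incidence graph is $k$-regular. Every incidence counts; one may not ignore a point that
happens to lie on one of the lines. The configuration is {\it connected} if its incidence
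graph is connected. If the graph is $k$-regular, then the numbers of points and lines
agree automatically, so it suffices to count points.

An {\it arrangement of pseudolines} is a finite family of noncontractible simple closed
curves in the real projective plane, any two of which meet in exactly one point and cross
there. Using such curves in place of lines defines {\it topological $(n_k)$
configurations}. Let $T_k$ be the least integer such that a connected topological $(n_k)$
configuration exists for every $n\ge T_k$. Clearly $T_k\le N_k$.

We summarize the earlier work. Only item 6) is used in our proofs.

1) \cite{G}. Geometric $(n_3)$ configurations exist exactly when $n\ge9$.

2) \cite{BGS}, \cite{BGP1}. We have $T_4=17$ and $N_4\le 24$.

3) \cite{G}, \cite{BF}. A generic projection of the grid $\{1,\dots,k\}^k$ with its
axis-parallel lines gives a configuration with $n=k^k$. Symmetric constructions give
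smaller ones, but all general families known to us have size at least exponential in $k$.

4) \cite{BGP1}. Each $N_k$ is finite. The bound is recursive, and passing from $k-1$ to
$k$ multiplies it by about $k^2$.

5) \cite{BGP2}. We have $N_5\le166$ and $N_6\le585$. For such small $k$ our bounds are
much weaker.

6) \cite{ST}, \cite{CEGSW}, \cite{Sz}. There is an absolute constant $C$ such that the
number of incidences between $p$ points and an arrangement of $l$ lines or pseudolines is
at most $C(p^{2/3}l^{2/3}+p+l)$.

Putting $p=l=n$ in 6) gives $k\le C(n^{1/3}+2)\le 3Cn^{1/3}$. Hence every geometric or
topological $(n_k)$ configuration satisfies
$$ n\ge \left({k\over 3C}\right)^3. \eqno (1) $$

\section{A Partial Product}

The {\it affine replication} of \cite{BGP1}, which generalizes a construction of
Gr\"unbaum, turns a configuration of degree $k-1$ into one of degree $k$. One takes $k$
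affine copies with a common axis, joins corresponding points by new lines, and adds the
points where corresponding lines meet the axis. The next lemma applies this construction
only to those points and lines that need it.

\begin{lem}
Let $k\ge3$. Let $G$ be a finite subset of ${\bf Q}^2$, and let ${\mathcal L}$ be a finite
set of nonvertical lines defined over ${\bf Q}$, with the following properties.

1. Each line of ${\mathcal L}$ contains $k$ or $k-1$ points of $G$, and exactly $a$ of
them contain $k-1$.

2. Each point of $G$ lies on $k$ or $k-1$ lines of ${\mathcal L}$, and at least one point
lies on $k-1$.

3. The incidence graph of $G$ and ${\mathcal L}$ is connected.

\noindent Then there is a connected geometric $(n_k)$ configuration with rational points
and with
$$ n=k|G|+a. \eqno (2) $$
\end{lem}

\begin{proof}
Call a line {\it short} if it contains $k-1$ points, and call a point {\it free} if it lies
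on $k-1$ lines. Choose $\xi\in{\bf Q}$ so that the vertical line $x=\xi$ contains no point
of $G$ and no intersection point of two lines of ${\mathcal L}$. For $0\le t<k$ define
$$ \phi_t(x,y)=\bigl(x,\ y,\ t(x-\xi)\bigr)\in{\bf R}^3. $$
The images of the maps $\phi_t$ are $k$ planes. Any two of them meet exactly in the
{\it axis} $x=\xi$, $z=0$, and all the maps agree on the line $x=\xi$.

As points we take the sets $\phi_t(G)$ and, for each short line $\ell$, the point $q_\ell$
where $\phi_0(\ell)$ meets the axis. These are $k|G|+a$ distinct points. As lines we take
all $\phi_t(\ell)$ with $\ell\in{\mathcal L}$ and, for each free point $p$, the line
through $\phi_0(p)$ parallel to the $z$-axis.

The plane of $\phi_t$ contains no point of $\phi_{t'}(G)$ for $t'\ne t$. By the choice of
$\xi$, the point $q_\ell$ lies on $\phi_t(\ell')$ exactly when $\ell'=\ell$. Thus every
line $\phi_t(\ell)$ contains $k$ of our points, and every $q_\ell$ lies on $k$ of our
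lines. The new line through a free point $p$ contains the $k$ points $\phi_t(p)$ and no
others. Hence every $\phi_t(p)$, free or not, lies on exactly $k$ lines. Each of the $k$
copies is connected by property 3, and a line through a free point joins them all.

It remains to return to the plane. Choose a rational direction which is parallel to no
line joining two of our points, and to no plane spanned by one of our lines and one of our
points off that line. Only finitely many lines and planes are to be avoided. Projection
along this direction is injective on the points, and it preserves both incidence and
nonincidence. Distinct lines stay distinct because they contain different sets of points.
\end{proof}

\section{Repairing the Ends of a Strip}

Throughout this section $k\ge3$, and $M$ is an integer with $M\ge5k^5$. Put
$$ G=\{0,1,\dots,2k-1\}\times\{0,1,\dots,M-1\}. $$
Narrow grids of this kind, crossed by lines of small slope, are Elekes' examples \cite{E}
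for the sharpness of the Szemer\'edi--Trotter theorem. Put
$$ h=k^2,\qquad S=\lceil M/k\rceil\ge5k^4. \eqno (3) $$
We call $y$ the {\it height} of the point $(x,y)$. The {\it bottom} of $G$ consists of the
points of height less than $h$, and the {\it top} consists of those of height at least
$M-h$. These are the two {\it ends}. The remaining points form the {\it middle}.

Fix a set $\Sigma$ of $k-1$ odd integers which contains $1$ and $-1$ and whose elements
satisfy $|\sigma|\le k-1$. A line is {\it gentle} if it has direction $(2,\sigma)$ for some
$\sigma\in\Sigma$ and contains exactly $k$ points of $G$. Since $\sigma$ is odd, a line of
this direction through a lattice point has lattice points in every second column. Exactly
$k$ of them lie in the columns of $G$, and their heights differ by at most $(k-1)^2<h$.
Therefore each middle point lies on exactly $k-1$ gentle lines. An end point $p$ lies on
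$d(p)$ gentle lines, where $0\le d(p)\le k-1$.

We now supply the missing lines. Let $p=(x,y)$ be a bottom point. If $x<k$, take the lines
through $p$ with the directions
$$ (1,\ S+th),\qquad 0\le t<k-d(p). \eqno (4) $$
If $x\ge k$, take those with the directions
$$ (-1,\ S+th),\qquad k\le t<2k-d(p). \eqno (5) $$
At a top point use the same rule, but change the sign of the second coordinate of each
direction. We call all these lines {\it steep}, and we call $p$ the {\it source} of the
$k-d(p)$ lines drawn through it. Every end point is the source of at least one steep line.

\begin{lem}
The steep lines have the following properties.

1. Each contains exactly $k$ points of $G$.

2. Apart from the source, these points have heights between $2k^4$ and $M-1-2k^4$. In
particular they lie in the middle.

3. No middle point lies on two steep lines.
\end{lem}

\begin{proof}
Put $B=2k^4$. Consider a steep line whose source $(x,y)$ is in the bottom and whose
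direction is $(\epsilon,S+th)$, where $\epsilon=\pm1$. Its lattice points are
$$ p_j=(x+j\epsilon,\ jS+y+jth),\qquad j\in{\bf Z}. $$
For $j<0$ the height is negative, and for $j\ge k$ it is at least $kS\ge M$. For
$1\le j\le k-1$ the first coordinate lies between $0$ and $2k-1$, by the choice of
$\epsilon$. For these $j$ we also have
$$ 0\le y+jth<h+(k-1)(2k-1)h\le B. $$
Thus the height of $p_j$ lies in the interval
$$ [\,jS,\ jS+B\,). \eqno (6) $$

For a source in the top we apply the reflection $y\mapsto M-1-y$. The height of the $j$-th
point then lies in $[M-jS-B,\,M-jS)$. Since $kS-k<M\le kS$, this interval is contained in
$$ (\,iS-k-B,\ iS\,),\qquad i=k-j. \eqno (7) $$

We have $S\ge2B+k$ by (3). Consequently the intervals (6) for $1\le j\le k-1$ and the
intervals (7) for $1\le i\le k-1$ are pairwise disjoint, and all of them lie above $B$. By
the same reflection, all the heights in question are at most $M-1-B$. Properties 1 and 2
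follow.

Suppose that a middle point lies on two steep lines. Since the intervals are disjoint, the
two sources lie at the same end, say the bottom, and the point has the same index $j\ge1$
on both lines. Comparing heights gives $y+jth=y'+jt'h$ with $0\le y,y'<h$. Hence $y=y'$ and
$t=t'$. By (4) and (5) the number $t$ determines $\epsilon$. So the two lines have the same
direction and a common point, and they coincide.
\end{proof}

No line is both gentle and steep, as one sees from the slopes. By Lemma 2 each end point
now lies on exactly $k$ lines, and each middle point lies on $k-1$ or $k$.

\begin{lem}
The incidence graph of $G$ with the gentle and steep lines is connected.
\end{lem}

\begin{proof}
Since $\pm1\in\Sigma$, two middle points differing by $(2,\pm1)$ lie on a common gentle
line. The middle points whose columns have a given parity form a rectangular board with
at least two rows and two columns. These steps are the diagonal moves on that board, and
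they connect all squares of the same color. Thus any two middle points with the same value
of $x+2y$ modulo $4$ lie in one component.

The four bottom points $p\in\{0,1\}^2$ represent all four residues. Each is the source of a
steep line with direction $(1,S)$. Because $k\ge3$, this line contains the middle points
$p+(1,S)$ and $p+2(1,S)$. Every residue $r$ is therefore joined to $r+1+2S$. As $1+2S$ is
odd, the whole middle lies in one component. Each end point is joined to the middle by a
steep line, and each line contains a point of $G$.
\end{proof}

\section{The Absence of Gaps in the Number of Points}

Lemmas 1, 2 and 3 already give a configuration with $2k^2M$ points. Adding a row to the
strip is our first stamp, and it is worth $2k^2$. By (2), each short line is a stamp worth
$1$. We need only find room for enough short lines.

\begin{thm}
Let $k\ge3$. For every $n\ge10k^7$ there is a connected geometric $(n_k)$ configuration
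whose points have rational coordinates. Thus $N_k\le10k^7$.
\end{thm}

\begin{proof}
Write
$$ n=2k^2M+a,\qquad 0\le a<2k^2. $$
Then $M\ge5k^5$, and we may use the strip $G$ of Section 4. Put $\tau=4k^2+1$, and consider
the $a$ parallel lines with direction $(2,\tau)$ through the points
$$ (2,y),\qquad h\le y<h+a. $$
Their slope $\tau/2$ is neither gentle nor steep. Here $y<3k^2<\tau$, so the lattice point
of such a line in column $0$ lies below $G$. Its points in $G$ are therefore
$$ (2+2j,\ y+j\tau),\qquad 0\le j\le k-2, $$
and there are exactly $k-1$ of them. Their heights are at least $h$ and less than
$(k-1)\tau<4k^3\le2k^4$. Hence they are middle points, and by Lemma 2 they lie on no steep
line.

Let ${\mathcal L}$ consist of the gentle lines, the steep lines, and these $a$ lines.
Property 1 of Lemma 1 holds. Each end point lies on $k$ lines of ${\mathcal L}$. Each
middle point lies on $k-1$ gentle lines and on at most one further line, and the point
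$(0,h)$ lies on no further line. So property 2 holds. Property 3 follows from Lemma 3.
Lemma 1 now gives the required configuration, with
$$ k|G|+a=2k^2M+a=n $$
points.
\end{proof}

\noindent
{\bf Remark}. The value of the second stamp matters. By Sylvester's formula, disjoint
unions of two configurations of coprime sizes would give a threshold comparable to the
product of those sizes, and the results would be disconnected.

\section{Theorem 2 and Corollary 1}

With pseudolines the ends of the strip need no repair. We can glue them together to form a
M\"obius band, which becomes the projective plane when a disk is attached. The second
stamp inserts one point and one line by exchanging incidences, in the manner of
Martinetti's classical construction of combinatorial $(n_3)$ configurations; see \cite{G}.

\begin{thm}
Let $k\ge4$. For every $n\ge11k^3$ there is a connected topological $(n_k)$ configuration.
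Thus $T_k\le11k^3$.
\end{thm}

\begin{proof}
Write $n=kM+a$ with $0\le a<k$, so that $M\ge11k^2$. Let $X$ be the set of integers $x$
with $|x|\le k/2$, where we omit $0$ if $k$ is even. Then $|X|=k$, $X=-X$, and $X$ contains
$\pm1$ and $\pm2$. We work in the strip $|x|\le w$, where $w\in(2k,2k+1)$ will be chosen
below. The map
$$ \gamma(x,y)=(-x,\ y+M) $$
acts on this strip, and the quotient is a M\"obius band.

We begin with the points of $X\times{\bf Z}$ and the segments
$$ y=cx+b,\qquad c\in X,\quad b\in{\bf Z}. $$
Both families are invariant under $\gamma$, and the points form $kM$ orbits. Each segment
contains $k$ of the points, and each point lies on $k$ of the segments.

Next we add $a$ orbits of points and $a$ orbits of arcs. Let $g$ be the continuous function
that equals $x(x+2k)$ for $|x|\le k/2$ and has slope $k$ elsewhere. Its slope is at least
$k$ everywhere. For $0\le t<a$ put $q_t=(-2k,t)$, and let $L_t$ be the graph of $g+t$. The
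arc $L_t$ contains exactly $k$ points of $X\times{\bf Z}$, namely
$$ p_{c,t}=\bigl(c,\ c(c+2k)+t\bigr),\qquad c\in X. $$
It contains no $q_{t'}$, since $g(-2k)+t=-9k^2/4+t<0$. Exactly $k$ segments pass through
$q_t$, and the one with slope $c$ also passes through $p_{c,t}$. We push that segment off
$p_{c,t}$ by replacing it with the graph of
$$ c(x+2k)+t+{1\over5}\max\Bigl(0,\ {1\over2}-|x-c|\Bigr). \eqno (8) $$
We still call it a segment of slope $c$. The last term in (8) is at most $1/10$ and has
slope at most $1/5$ in absolute value. It vanishes at every integer other than $c$.

All the objects just added or changed lie in the region $|y|<4k^2$. This region is
disjoint from its images under the nonzero powers of $\gamma$, so we may repeat the
changes in each image. Now every $q_t$ lies on $k$ segments, and every $L_t$ contains $k$
points. Each changed segment has lost $p_{c,t}$ and gained $q_t$. Each $p_{c,t}$ has lost
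one segment and gained $L_t$. Thus the incidence graph is again $k$-regular, and the points
form $kM+a=n$ orbits.

We claim that any two of our arcs meet at most once and cross when they meet. Two segments
of the same slope are disjoint, because their intercepts differ by at least $1$. For two
segments of different slopes, the difference of the defining functions is strictly
monotone, since $1-2/5>0$. The same holds for a segment and an arc $L_t$, since
$k-k/2-1/5>0$. Finally, the arcs $\gamma^jL_t$ are pairwise disjoint. This proves the
claim. There are finitely many orbits of crossings, so we can choose $w$ such that none
lies on the boundary of the strip.

The heights on a segment range over an interval of length less than $3k^2$, and those on
an arc $\gamma^jL_t$ over an interval of length less than $8k^2$. Since $M\ge11k^2$, every
arc is disjoint from its other images under powers of $\gamma$. For the same reason an arc
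meets at most one member of the orbit of any segment. Hence in the M\"obius band we obtain
$n$ points and $n$ simple arcs with a $k$-regular incidence graph. Any two arcs meet at
most once, and all their endpoints are distinct.

Attach a round disk along the boundary, and join the two endpoints of each arc by a
straight chord of the disk. This creates no new incidences with our points. Each resulting
closed curve is simple. It is noncontractible, because it crosses the central circle $x=0$
exactly once. Two such curves meet at most once in the band and at most once in the disk,
and they cross at each meeting. Two noncontractible curves in the projective plane cross an
odd number of times, so these meet exactly once. We have an arrangement of pseudolines.

It remains to check connectedness, and we may do so in the strip. An incidence has been
removed only where the slope of the segment equals the first coordinate of the point. From
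a point in column $x\in X$ we can therefore reach any other column $x'\in X$, along a
segment with slope outside $\{x,x'\}$. Passing from column $1$ to column $2$ with slope
$-1$ and returning with slope $-2$ leads from $(1,y)$ to $(1,y+1)$. Hence all of
$X\times{\bf Z}$ lies in one component. Every arc contains a point of this set, and every
added point lies on an arc.
\end{proof}

We collect the two theorems and the lower bound (1) in one statement.

\begin{cor}
There is an absolute constant $c>0$ such that the following hold for all $k\ge4$.

1) No geometric or topological $(n_k)$ configuration has $n<ck^3$.

2) For pseudolines, $ck^3\le T_k\le11k^3$.

3) For straight lines, $ck^3\le N_k\le10k^7$.
\end{cor}

We do not know the true exponent in 3). By 2), a lower bound of larger order than $k^3$
would have to use the straightness of the lines, and could not follow from the topology of
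the plane alone.

\end{document}
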